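\documentclass[a4paper,oneside,10pt]{article}

\usepackage{mathtools,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}
\usepackage{geometry}

\theoremstyle{definition}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{constr}[prop]{Construction}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{expl}[prop]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lc}{\operatorname{lc}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ah}{\widehat{A}}

\title{Isospectral words in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Two words are $n$-isospectral if they have the same eigenvalues whenever their letters are replaced by invertible $n\times n$ matrices. Nonconjugate examples abound for $n=2$, and none is known for $n\geq 3$. We show that among positive words there is none for any $n\geq 4$. More generally, $4$-isospectral elements of a free group are always conjugate in the free metabelian group. We also prove that spectra in dimension four determine the conjugacy class of every element with primitive homology class, and that dimension five suffices for every homologically nontrivial element that is not a proper power in the free metabelian group. The proofs expand the characteristic polynomial around a direct sum of small representations, each containing a vector fixed by the word. The case $n=3$ is not settled.
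\end{abstract}

\tableofcontents

\section{Introduction}
The eigenvalues of a product of square matrices are unchanged when its factors are permuted cyclically. For $2\times 2$ matrices there are further coincidences. For instance, the two words in each of the pairs
\begin{equation}\label{eqn:mirror}
    a^2bab^2,\;\; b^2aba^2 \qquad\text{and}\qquad a^3bab^2,\;\; b^2aba^3
\end{equation}
always have the same eigenvalues, although they are not cyclic shifts of one another. Horowitz \cite{horowitz} found arbitrarily large families of pairwise nonconjugate elements of a free group with this property.

Whether anything similar happens for larger matrices is a long-standing question. Lawton, Louder and McReynolds \cite{llm} record it as folklore, in the form that asks only for equal traces on $\SL_n(\CC)$, and they conjecture that nonconjugate pairs with equal traces exist for every $n$. See also \cite[Problem 10.9]{kapovich}. The form that asks for equal eigenvalues arises for \textit{positive} words in the work of Bochi and Laskawiec on the joint spectral radius. They call such words $n$-isospectral, and point out that for $n\geq3$ no examples other than cyclic shifts are known \cite[\S3.2]{bochi}.

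The difficulty is that $n$ is fixed while the words are arbitrarily long. If the dimension may depend on the word, then traces do separate conjugacy classes \cite[Thm.\ 1.6]{llm}. Likewise, the determinants of a noncommutative polynomial on large enough matrices detect its factorisation \cite{hkv}. In a fixed dimension, on the other hand, the Amitsur--Levitzki identity forces linear relations among the traces of distinct cyclic words \cite{das}, so one cannot argue by linear independence.

In this paper we answer the question about isospectral positive words in every dimension except three: \textit{for $n\geq4$, two $n$-isospectral positive words are cyclic shifts of one another}. We obtain the corresponding statement for every element of a free group whose exponent sums are coprime, whatever the signs of its letters. In view of \eqref{eqn:mirror}, the least dimension in which either statement holds is three or four. We know of no published result that gives a fixed dimension for either class of words.

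The method is as follows. Take representations $\rho_1,\dots,\rho_k$, in each of which the word $w$ has a simple eigenvalue $1$. The function $\rho\mapsto\det(\rho(w)-1)$ vanishes to order at least $k$ at $\rho_1\oplus\dots\oplus\rho_k$. Its term of order $k$ contains a cyclic product
\begin{equation*}
    \kappa(\rho_1,\rho_2)\otimes\kappa(\rho_2,\rho_3)\otimes\dots\otimes\kappa(\rho_k,\rho_1),
\end{equation*}
where $\kappa$ is built from the Fox derivatives of $w$ and the fixed vectors. These products therefore depend only on the spectra of $w$. They play the part of the cycle products in the study of matrices with equal principal minors \cite{hartfiel}.

When $k=3$ and the blocks are one-dimensional, the product is the Fourier transform of the triple correlation of the lattice path of $w$. Recovering a function from its triple correlation is a classical problem of crystallography, and on groups with torsion it can fail \cite{grunbaum}. We get around this by replacing one block with a two-dimensional representation, which pairs nontrivially with all the characters that matter. For words of mixed sign we use two blocks of dimension two, and let one of them degenerate until a single position in the word dominates.

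Our results fall short of the full problem. They do not cover $n=3$, and for elements of the commutator subgroup they give conjugacy only in the free metabelian group. We discuss these limits in \S\ref{sec:remaining}.

\subsection*{Conventions}
Throughout, $F$ is the free group on a set of $r\geq 2$ generators, and $a$ denotes a generator. We write $F'=[F,F]$ and $F''=[F',F']$. The \textit{homology class} $[g]\in\ZZ^r$ of $g\in F$ is its vector of exponent sums, and it is \textit{primitive} if its entries have greatest common divisor $1$. A word is \textit{positive} if it contains no inverse of a generator. For a word $w=x_1\cdots x_L$ we put $w_i=x_1\cdots x_i$, and we read the indices of the letters $x_i$ modulo $L$. A \textit{character} of $F$ is a homomorphism $F\to\CC^\times$. Covectors are row vectors, so matrices act on them from the right. Topological terms refer to the Zariski topology.

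\subsection*{Outline and Summary of results}
In \S\ref{sec:prelim} we collect facts about Fox derivatives and construct a Schottky representation over Puiseux series. In \S\ref{sec:pairing} we define the pairings $\kappa(\rho,\tau)$ and prove that isospectral words have the same cyclic products (Proposition \ref{prop:cycles}).
\medskip

In \S\ref{sec:positive} we use blocks of dimensions $1$, $1$ and $2$. We show that \textit{any two $4$-isospectral elements of $F$ are conjugate in $F/F''$} (Theorem \ref{thm:metabelian}), and that \textit{an element which is $4$-isospectral to a positive word is conjugate to it in $F$} (Theorem \ref{thm:positive}).
\medskip

In \S\ref{sec:mixed} we allow letters of both signs. Suppose that $[w]\neq0$, let $d$ be the greatest common divisor of the exponent sums of $w$, and let $L$ be its cyclically reduced length. With blocks of dimensions $2$ and $2$, we show that \textit{if $\gcd(d,L)=1$, in particular if $[w]$ is primitive, then every element $4$-isospectral to $w$ is conjugate to $w$} (Theorem \ref{thm:primitive}). With a further block of dimension $1$, we show that \textit{if $w$ is not a proper power in $F/F''$, then every element $5$-isospectral to $w$ is conjugate to $w$} (Theorem \ref{thm:five}).
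\medskip

The closing \S\ref{sec:remaining} explains where the arguments stop.

\section{Preliminaries}\label{sec:prelim}

\subsection{Isospectral words}
\begin{defn}
    Elements $w,w'\in F$ are \textbf{$n$-isospectral} if $\rho(w)$ and $\rho(w')$ have the same characteristic polynomial for every homomorphism $\rho:F\to\GL_n(\CC)$.
\end{defn}
This is an identity between regular functions on $\GL_n^r$, so it remains true for representations over any commutative $\CC$-algebra. For positive words it extends to singular matrices by continuity, which recovers the definition in \cite{bochi}. Adding trivial summands shows that $n$-isospectral elements are $m$-isospectral for all $m\leq n$. The case $m=1$ says that $[w]=[w']$.

\begin{rem}\label{rem:traces}
    For $n\geq3$ it is enough to test representations into $\SL_n(\CC)$. Indeed, the representations $\mathrm{diag}(2^h,2^h,2^{-2h},1,\dots,1)$, for homomorphisms $h:F\to\ZZ$, then show that $[w]=[w']$. And every representation into $\GL_n(\CC)$ is the product of a character and a representation into $\SL_n(\CC)$.

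    For $n=4$ or $5$, it follows that $w$ and $w'$ are $n$-isospectral exactly when
    \begin{equation*}
        \tr\rho(w)=\tr\rho(w')\quad\text{and}\quad\tr\rho(w^2)=\tr\rho(w'^2)\qquad\text{for all }\rho:F\to\SL_n(\CC).
    \end{equation*}
    These traces give the first two coefficients of the characteristic polynomial, and the dual representation gives the last two. Similarly, applying equality of traces to $\rho\oplus1\oplus1$ and $\bigwedge^2\rho$ shows that elements with equal traces on $\SL_6(\CC)$ are $4$-isospectral.
\end{rem}

\subsection{Fox derivatives and lattice paths}
The Fox derivatives $\partial_a:F\to\ZZ[F]$ \cite{fox} are determined by the rules $\partial_a(gh)=\partial_ag+g\,\partial_ah$ and $\partial_ab=\delta_{ab}$ for generators $b$. For a word $w=x_1\cdots x_L$ this gives
\begin{equation}\label{eqn:fox}
    \partial_aw=\sum_{\substack{0\leq i<L\\x_{i+1}=a}}w_i\;-\sum_{\substack{0<i\leq L\\x_i=a^{-1}}}w_i.
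\end{equation}
In the group ring of an additive abelian group, we write $q^m$ for the basis element corresponding to $m$. Let $\Lambda=\ZZ[\ZZ^r]$, and let $\nabla g\in\Lambda^r$ be the image of $(\partial_ag)_a$. This is the $1$-chain traced by $g$ in the Cayley graph of $\ZZ^r$. The boundary map of that graph is
\begin{equation*}
    \beta:\Lambda^r\to\Lambda;\quad y\mapsto\sum_ay_a(q^{[a]}-1),
\end{equation*}
and $\beta(\nabla g)=q^{[g]}-1$. The graph has fundamental group $F'$, so $\nabla$ induces an isomorphism $F'/F''\cong\ker\beta$. It follows that $\nabla g=\nabla h$ if and only if $g$ and $h$ agree in $F/F''$, which is Magnus' theorem \cite{magnus}.

Given $w\in F$, put $A=\ZZ^r/\ZZ[w]$, and let $z_w\in\ZZ[A]^r$ be the image of $\nabla w$. The first part of the next lemma is a form of the standard conjugacy criterion in free metabelian groups, cf.\ \cite{matthews}.

\begin{lem}\label{lem:chains}
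    Let $w,w'\in F$ satisfy $[w]=[w']$.
    \begin{enumerate}
        \item\label{itm:conj} If $z_{w'}=q^mz_w$ for some $m\in A$, then $w$ and $w'$ are conjugate in $F/F''$.
        \item\label{itm:shift} If in addition $w$ and $w'$ are positive words, then $w'$ is a cyclic shift of $w$.
        \item\label{itm:power} If $q^mz_w=z_w$ for some nonzero torsion element $m\in A$, then $w$ is a proper power in $F/F''$.
    \end{enumerate}
\end{lem}
\begin{proof}
    For Claim \ref{itm:conj}, we use the formula
    \begin{equation*}
        \nabla(gwg^{-1})=q^{[g]}\nabla w+(1-q^{[w]})\nabla g.
    \end{equation*}
    After conjugating $w$ we may assume that $z_{w'}=z_w$. If $[w]=0$, this says that $\nabla w'=\nabla w$. Otherwise $\nabla w'-\nabla w=(1-q^{[w]})y$ for some $y\in\Lambda^r$. Applying $\beta$ gives $\beta(y)=0$, since $\Lambda$ is a domain. So $y=\nabla g$ for some $g\in F'$, and then $\nabla w'=\nabla(gwg^{-1})$.

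    For Claim \ref{itm:shift}, we may assume that the common length $L$ of the two words is positive. The sum of the coordinates induces a map $A\to\ZZ/L$ sending $[w_i]$ to $i$. Hence $z_w$ is a directed cycle through $L$ distinct vertices of the Cayley graph of $A$, and reading the labels along it gives $w$ up to a cyclic shift. The same holds for $w'$, and translation does not change the labels.

    For Claim \ref{itm:power}, let $k\geq2$ be the order of $m$. The subgroup generated by $m$ is also generated by the image of $\alpha=[w]/k\in\ZZ^r$. Put $N=1+q^\alpha+\dots+q^{(k-1)\alpha}$. As $z_w$ is invariant under this subgroup, it is divisible by $N$. Since $N$ divides $1-q^{[w]}$, we get $\nabla w=Ny$ for some $y\in\Lambda^r$. Applying $\beta$ gives $\beta(y)=q^\alpha-1$. Choose $s_0\in F$ with $[s_0]=\alpha$. Then $y-\nabla s_0=\nabla g$ for some $g\in F'$. The element $s=gs_0$ has $\nabla s=y$, so $\nabla(s^k)=Ny=\nabla w$.
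\end{proof}

\subsection{A Schottky representation over Puiseux series}
Let $\Omega=\bigcup_{m\geq 1}\CC(\!(T^{-1/m})\!)$, an algebraically closed field. If $E$ is a finite-dimensional complex vector space, then a nonzero $y\in E\otimes\Omega$ has a degree $\deg y\in\mathbb{Q}$ in $T$ and a leading coefficient $\lc(y)\in E\setminus\{0\}$. Under tensor products, degrees add and leading coefficients multiply.

\begin{constr}\label{constr:schottky}
    Choose pairwise distinct lines $\ell_x\subset\CC^2$, one for each of the $2r$ letters $x=a^{\pm1}$. Let $P_x$ be the projection onto $\ell_x$ along $\ell_{x^{-1}}$. The formula
    \begin{equation*}
        \sigma(x)=TP_x+T^{-1}P_{x^{-1}}
    \end{equation*}
    satisfies $\sigma(x)\sigma(x^{-1})=1$, and so it defines a representation $\sigma:F\to\SL_2(\CC[T^{\pm1}])\subset\SL_2(\Omega)$.
\end{constr}

\begin{lem}\label{lem:schottky}
    Let $w=x_1\cdots x_L$ be a cyclically reduced word with $L\geq1$. Then $\tr\sigma(w)$ has degree $L$, so that $\sigma(w)$ has eigenvalues $\lambda^{\pm1}$ with $\deg\lambda=L$. If $v$ and $u$ are an eigenvector and an eigencovector for $\lambda$, then for $0\leq i\leq L$ we have
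    \begin{equation*}
        \deg\left(\sigma(w_i)^{-1}v\right)=\deg v-i\quad\text{and}\quad\deg\left(u\,\sigma(w_i)\right)=\deg u+i.
    \end{equation*}
\end{lem}
\begin{proof}
    The projection $P_x$ is injective on $\ell_y$ whenever $y\neq x^{-1}$. Hence $\Pi=P_{x_1}\cdots P_{x_L}$ has image $\ell_{x_1}$ and kernel $\ell_{x_L^{-1}}$. These two lines differ, so $\tr\Pi\neq0$. Since $\sigma(w)$ equals $T^L\Pi$ up to terms of lower degree, the first claim follows.

    Comparing leading terms in $\sigma(w)v=\lambda v$ and $u\sigma(w)=\lambda u$ shows that $\lc(v)$ spans $\ell_{x_1}$, and that $\lc(u)$ has kernel $\ell_{x_L^{-1}}$. Now $v_i=\sigma(w_i)^{-1}v$ and $u_i=u\sigma(w_i)$ are the corresponding eigenvector and eigencovector of the cyclic shift $w_i^{-1}ww_i$. So $\lc(v_i)$ spans $\ell_{x_{i+1}}$, and $\lc(u_i)$ has kernel $\ell_{x_i^{-1}}$. It follows that $P_{x_i}\lc(v_i)$ and $\lc(u_i)P_{x_{i+1}}$ are nonzero. Therefore $\deg v_{i-1}=\deg v_i+1$ and $\deg u_{i+1}=\deg u_i+1$.
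\end{proof}

We note two consequences. Firstly, \textit{$2$-isospectral elements have the same cyclically reduced length}, a fact that goes back to \cite{horowitz}. Secondly, avoiding countably many values, we can specialise $T$ to a nonzero complex number so that no $g\neq1$ has trace $\pm2$. We denote the resulting faithful representation by $\sigma_0:F\to\SL_2(\CC)$.

\section{Pairings of fixed vectors and the spectrum}\label{sec:pairing}
Fix $w\in F$ and a field $K\supset\CC$. All representations in this section are finite-dimensional over $K$.

\begin{defn}
    A representation $\rho:F\to\GL(V_\rho)$ is \textbf{admissible} if $1$ is a simple root of the characteristic polynomial of $\rho(w)$. A \textbf{marking} of it consists of a vector $v_\rho$ and a covector $u_\rho$, both fixed by $\rho(w)$, with $u_\rho v_\rho=1$.
\end{defn}

\begin{constr}
    Given marked admissible representations $\rho$ and $\tau$, consider the additive map
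    \begin{equation*}
        \ZZ[F]\to V_\rho^*\otimes V_\tau;\quad g\mapsto u_\rho\,\rho(g)\otimes\tau(g)^{-1}v_\tau.
    \end{equation*}
    Let $\kappa_a(\rho,\tau)$ be the image of $\partial_aw$, and put $\kappa(\rho,\tau)=(\kappa_a(\rho,\tau))_a$. We regard $\kappa(\rho,\tau)$ as a linear form on $\Hom(V_\tau,V_\rho)^r$. Changing the markings multiplies it by a nonzero scalar.
\end{constr}

\begin{expl}\label{expl:characters}
    The admissible characters are those with $\chi(w)=1$. They form the diagonalisable group $\Ah=\Hom(A,\CC^\times)$, whose coordinate ring is $\CC[A]$. We mark them by $v_\chi=u_\chi=1$. Regarding $z_w$ as a regular map $\Ah\to\CC^r$, we have
    \begin{equation*}
        \kappa(\chi,\psi)=z_w(\chi\psi^{-1})\quad\text{and}\quad z_w(1)=[w].
    \end{equation*}
    If $\rho$ is admissible and $\chi\in\Ah$, then the twist $\chi\rho$ is admissible, and we give it the same marking as $\rho$. With this convention, $\kappa(\chi\rho,\chi\tau)=\kappa(\rho,\tau)$.
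\end{expl}

Let $\rho_1,\dots,\rho_k$ be marked admissible representations, and let $\rho_0$ be their direct sum, acting on $V$. Given $\xi=(\xi_a)_a\in\mathrm{End}(V)^r$, with blocks $\xi^{ij}\in\Hom(V_{\rho_j},V_{\rho_i})^r$, define a representation over $K[\![\varepsilon]\!]$ by
\begin{equation*}
    \rho_\varepsilon(a)=(1+\varepsilon\xi_a)\rho_0(a).
\end{equation*}

\begin{lem}\label{lem:expansion}
    Let $X$ be the $k\times k$ matrix with entries $X_{ij}=\langle\kappa(\rho_i,\rho_j),\xi^{ij}\rangle$. Then
    \begin{equation*}
        \det(\rho_\varepsilon(w)-1)=\varepsilon^kD\det X+O(\varepsilon^{k+1}),
    \end{equation*}
    where $D\neq0$ is the product of $\theta-1$ over the eigenvalues $\theta\neq1$ of $\rho_0(w)$, counted with multiplicity.
\end{lem}
\begin{proof}
    To first order, $\rho_\varepsilon(a^{-1})$ equals $\rho_0(a)^{-1}(1-\varepsilon\xi_a)$. Multiplying out and comparing with \eqref{eqn:fox}, we find that
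    \begin{equation*}
        \rho_\varepsilon(w)=(1+\varepsilon\Xi)\rho_0(w)+O(\varepsilon^2),\quad\text{where}\quad
        \Xi=\sum_a\sum_{g\in F}n_{a,g}\,\rho_0(g)\,\xi_a\,\rho_0(g)^{-1}
    \end{equation*}
    and $n_{a,g}$ is the coefficient of $g$ in $\partial_aw$. Thus $u_{\rho_i}\Xi\,v_{\rho_j}=X_{ij}$. Decompose $V$ as the sum of the span of the $v_{\rho_i}$ and the common kernel of the $u_{\rho_i}$. Both summands are preserved by $\rho_0(w)$, and in this decomposition
    \begin{equation*}
        \rho_\varepsilon(w)-1=\begin{pmatrix}\varepsilon X+O(\varepsilon^2)&O(\varepsilon)\\O(\varepsilon)&B+O(\varepsilon)\end{pmatrix},
    \end{equation*}
    with $\det B=D$. Divide the first $k$ rows by $\varepsilon$ and set $\varepsilon=0$. The resulting matrix is block triangular, with determinant $D\det X$.
\end{proof}

Now suppose that $w'$ is $n$-isospectral to $w$. A representation of dimension at most $n$ is admissible for $w$ if and only if it is admissible for $w'$. We choose markings separately for the two words, and write $\kappa'$ for the pairing attached to $w'$.

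\begin{prop}\label{prop:cycles}
    Let $k\geq2$, and let $\rho_1,\dots,\rho_k$ be admissible representations of total dimension at most $n$. Then
    \begin{equation*}
        \kappa(\rho_1,\rho_2)\otimes\kappa(\rho_2,\rho_3)\otimes\dots\otimes\kappa(\rho_k,\rho_1)
        =\kappa'(\rho_1,\rho_2)\otimes\kappa'(\rho_2,\rho_3)\otimes\dots\otimes\kappa'(\rho_k,\rho_1).
    \end{equation*}
\end{prop}
\begin{proof}
    Apply Lemma \ref{lem:expansion} to $w$ and $w'$. The left hand sides agree, and so do the constants $D$. Hence $\det X=\det X'$ for all $\xi$. Set all blocks of $\xi$ to zero except $\xi^{12},\xi^{23},\dots,\xi^{k1}$. This gives
    \begin{equation*}
        X_{12}X_{23}\cdots X_{k1}=X'_{12}X'_{23}\cdots X'_{k1},
    \end{equation*}
    which is the claimed equality of multilinear forms.
\end{proof}

Call two admissible representations $\rho$ and $\tau$ \textbf{linked} if $\kappa(\rho,\tau)$ and $\kappa(\tau,\rho)$ are both nonzero.

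\begin{cor}\label{cor:scalars}
    Let $w$ and $w'$ be $n$-isospectral.
    \begin{enumerate}
        \item\label{itm:two} If $\rho$ and $\tau$ are linked and have total dimension at most $n$, then there is a unique $c(\rho,\tau)\in K^\times$ with $\kappa'(\rho,\tau)=c(\rho,\tau)\,\kappa(\rho,\tau)$. Moreover, $c(\tau,\rho)=c(\rho,\tau)^{-1}$.
        \item\label{itm:three} If $\rho_1$ is linked to both $\rho_2$ and $\rho_3$, and the three have total dimension at most $n$, then
        \begin{equation*}
            \kappa'(\rho_2,\rho_3)=\frac{c(\rho_1,\rho_3)}{c(\rho_1,\rho_2)}\,\kappa(\rho_2,\rho_3).
        \end{equation*}
    \end{enumerate}
\end{cor}
\begin{proof}
    A nonzero decomposable tensor determines its factors up to scalars, so Claim \ref{itm:two} follows from the case $k=2$ of Proposition \ref{prop:cycles}. Substituting it into the case $k=3$ and cancelling the two nonzero factors gives Claim \ref{itm:three}.
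\end{proof}

\section{Positive words and the metabelian quotient}\label{sec:positive}
In this section $K=\CC$. Let $U\subset\Ah$ be the set of characters linked to the trivial one:
\begin{equation*}
    U=\{\chi\in\Ah\;|\;z_w(\chi)\neq0\text{ and }z_w(\chi^{-1})\neq0\}.
\end{equation*}
This set is open and stable under inversion. The unitary characters are dense in every component of $\Ah$, and for them $z_w(\chi^{-1})$ is the complex conjugate of $z_w(\chi)$. Thus, \textit{on each component of $\Ah$, either $z_w$ vanishes identically or $U$ is dense}.

Let $\Gamma$ be the subgroup generated by $U$. If $z_w\neq0$, then $\Gamma$ is an open subgroup of $\Ah$, and hence a union of components. Our first aim is to find a single small representation that is linked to any given finite collection of characters in $\Gamma$.

\subsection{Two-dimensional representations with a fixed vector}
Suppose that $[w]\neq0$. Consider the function $\Phi(\rho)=\det(\rho(w)-1)$ on $\Hom(F,\GL_2(\CC))=\GL_2(\CC)^r$, and let $H$ be its zero set. The group $\Ah$ acts on $H$ by twisting. Since $\GL_2(\CC)$ is connected, conjugation preserves each irreducible component of $H$.

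On diagonal representations we have $\Phi(\chi\oplus\psi)=(\chi(w)-1)(\psi(w)-1)$. As $[w]\neq0$, the differential of $\Phi$ is nonzero at $1\oplus\psi$ whenever $\psi(w)\neq1$. Therefore exactly one irreducible component of $H$ contains the irreducible set of all representations $1\oplus\psi$. We call it $H_1$.

\begin{lem}\label{lem:stable}
    The component $H_1$ is stable under $\Gamma$.
\end{lem}
\begin{proof}
    It suffices to show that $\chi H_1=H_1$ for $\chi\in U$. The point $1\oplus\chi$ lies in $H_1$. It also lies in $\chi H_1$, because it is conjugate to $\chi\cdot(1\oplus\chi^{-1})$.

    Near this point, use the local coordinates $\xi$ given by $\rho(a)=(1+\xi_a)(1\oplus\chi)(a)$. By Lemma \ref{lem:expansion} and Example \ref{expl:characters}, the Taylor series of $\Phi$ begins with
    \begin{equation*}
        \langle[w],\xi^{11}\rangle\,\langle[w],\xi^{22}\rangle-\langle z_w(\chi^{-1}),\xi^{12}\rangle\,\langle z_w(\chi),\xi^{21}\rangle.
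    \end{equation*}
    The four linear forms here are nonzero and involve disjoint sets of variables. So this is a quadratic form of rank four, which is irreducible. The local ring of the hypersurface $\Phi=0$ at $1\oplus\chi$ therefore has a domain as its associated graded ring, and is itself a domain. Hence only one component of $H$ passes through this point.
\end{proof}

\begin{prop}\label{prop:linked}
    Suppose that $[w]\neq0$, and let $\psi_0,\dots,\psi_k\in\Gamma$. The admissible representations in $H_1$ that are linked to every $\psi_i$ form a dense open subset of $H_1$.
\end{prop}
\begin{proof}
    The admissible representations form an open subset of $H$, on which the eigenprojection $v_\rho\otimes u_\rho$ is a regular function of $\rho$. So $\kappa(1,\rho)\otimes\kappa(\rho,1)$ is regular there too. Hence the set $H^\circ$ of admissible $\rho\in H_1$ linked to the trivial character is open in $H_1$. It is not empty: if $\rho=1\oplus\psi$ with $\psi(w)\neq1$, then $\kappa(1,\rho)=[w]\otimes v_\rho$ and $\kappa(\rho,1)=[w]\otimes u_\rho$.

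    By Example \ref{expl:characters}, $\rho$ is linked to $\psi_i$ exactly when $\psi_i^{-1}\rho$ is linked to $1$. By Lemma \ref{lem:stable}, the set in question is therefore $\bigcap_i\psi_iH^\circ$, a finite intersection of nonempty open subsets of the irreducible variety $H_1$.
\end{proof}

\subsection{Recovering the lattice path}
\begin{prop}\label{prop:translate}
    If $w,w'\in F$ are $4$-isospectral, then $z_{w'}=q^mz_w$ for some $m\in A$.
\end{prop}
\begin{proof}
    Proposition \ref{prop:cycles}, applied to two characters, shows that $w$ and $w'$ define the same set $U$. If $U$ is empty, then $z_w=z_{w'}=0$. So assume that it is not. By Corollary \ref{cor:scalars} there is a function $c_0:U\to\CC^\times$ such that
    \begin{equation*}
        z_{w'}(\chi)=c_0(\chi)\,z_w(\chi)\quad\text{for all }\chi\in U.
    \end{equation*}
    It is regular, being locally a ratio of coordinates of $z_{w'}$ and $z_w$.

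    Suppose that $\chi\psi^{-1}\in U$, and that $\rho$ is an admissible representation of dimension at most $2$ linked to both $\chi$ and $\psi$. The triple $(\rho,\chi,\psi)$ has total dimension at most $4$, so Corollary \ref{cor:scalars} gives
    \begin{equation}\label{eqn:coboundary}
        c_0(\chi\psi^{-1})=\frac{c(\chi,\rho)}{c(\psi,\rho)}.
    \end{equation}

    We claim that
    \begin{equation}\label{eqn:relations}
        c_0(\chi_1)\cdots c_0(\chi_k)=1\quad\text{whenever }\chi_1,\dots,\chi_k\in U\text{ and }\chi_1\cdots\chi_k=1.
    \end{equation}
    Put $\psi_i=\chi_1\cdots\chi_i\in\Gamma$, so that $\psi_0=\psi_k=1$. There is an admissible $\rho$ of dimension at most $2$ that is linked to every $\psi_i$:
    \begin{itemize}
        \item If $[w]\neq0$, this is Proposition \ref{prop:linked}.
        \item If $[w]=0$, then $\Ah$ is irreducible and $U$ is dense in it, so we can take a character $\rho\in\bigcap_i\psi_iU$.
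    \end{itemize}
    By \eqref{eqn:coboundary} we have $c_0(\chi_i)=c(\psi_i,\rho)/c(\psi_{i-1},\rho)$, and the product of these ratios telescopes to $1$.

    Since $U$ is stable under inversion, \eqref{eqn:relations} says that $c_0$ extends to a group homomorphism $\Gamma\to\CC^\times$. This homomorphism is regular on the nonempty open set $U$, and hence everywhere by translation. An algebraic character of a closed subgroup of a diagonalisable group extends to the whole group, and the algebraic characters of $\Ah$ are the evaluations at elements of $A$. So there is an $m\in A$ with $c_0(\chi)=\chi(m)$ for all $\chi\in U$.

    The identity $z_{w'}=q^mz_w$ therefore holds on every component of $\Ah$ that meets $U$. On the other components both sides vanish.
\end{proof}

Combining this with Claim \ref{itm:conj} of Lemma \ref{lem:chains} gives the following:

\begin{thm}\label{thm:metabelian}
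    Any two $4$-isospectral elements of $F$ are conjugate in the free metabelian group $F/F''$.
\end{thm}

For positive words, the lattice path loses nothing.

\begin{thm}\label{thm:positive}
    Let $w$ be a positive word, and let $n\geq4$. Every element of $F$ that is $n$-isospectral to $w$ is conjugate to $w$. In particular, two positive words are $n$-isospectral if and only if they are cyclic shifts of one another.
\end{thm}
\begin{proof}
    Let $w'$ be $n$-isospectral to $w$. After conjugation we may assume that it is cyclically reduced. By Lemma \ref{lem:schottky} it has the same length $L$ as $w$. Since $[w']=[w]$, its exponent sums add up to $L$, so $w'$ is positive. Now apply Proposition \ref{prop:translate} and Claim \ref{itm:shift} of Lemma \ref{lem:chains}.
\end{proof}

\begin{expl}
    Take $r$ complex $4\times4$ matrices whose entries are algebraically independent over $\mathbb{Q}$. By Theorem \ref{thm:positive}, two products of these matrices have the same characteristic polynomial only if they differ by a cyclic shift.
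\end{expl}

\section{Words of mixed sign}\label{sec:mixed}
If $w$ contains inverses of generators, then its lattice path can run over the same edge many times, and $z_w$ no longer determines $w$. We separate these passages by giving them different degrees in $T$.

Throughout this section, $w$ and $w'$ are cyclically reduced $2$-isospectral words with $[w]\neq0$. They have the same length $L$ and the same homology class. Let $d\geq1$ be the greatest common divisor of the exponent sums, and fix a homomorphism $h:F\to\ZZ$ with $h(w)=d$.

\subsection{Isolating one position}
For a generator $a$, let $I_a$ be the set of $i\in\{0,\dots,L-1\}$ such that $x_{i+1}=a$ or $x_i=a^{-1}$. These two cases exclude each other, as $w$ is cyclically reduced. Put $e_{a,i}=1$ in the first case and $e_{a,i}=-1$ in the second. Since markings are fixed by $w$, a term $w_L$ in \eqref{eqn:fox} contributes to $\kappa$ in the same way as $w_0$. Thus
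\begin{equation}\label{eqn:kappa}
    \kappa_a(\rho,\tau)=\sum_{i\in I_a}e_{a,i}\;u_\rho\,\rho(w_i)\otimes\tau(w_i)^{-1}v_\tau.
\end{equation}
For $I\subset I_a$, we write $\kappa_{a,I}(\rho,\tau)$ for the part of this sum indexed by $I$. Define also
\begin{equation*}
    \delta(i)=\frac{L}{d}\,h(w_i)-i.
\end{equation*}
The corresponding objects for $w'$ are denoted $I'_a$, $\kappa'_{a,I'}$ and $\delta'$.

\begin{constr}\label{constr:test}
    We define two admissible representations of dimension two, by twisting those of Construction \ref{constr:schottky} and its specialisation.
    \begin{itemize}
        \item \textit{The constant representation.}\\
        Choose an eigenvalue $\lambda_0$ of $\sigma_0(w)$ and a number $\mu_0\in\CC$ with $\mu_0^d=\lambda_0$. Put $\rho_*(g)=\mu_0^{-h(g)}\sigma_0(g)$. Then $\rho_*(w)$ has eigenvalues $1$ and $\lambda_0^{-2}\neq1$. We choose the markings of $\rho_*$ over $\CC$, and then extend scalars to $\Omega$.
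        \item \textit{The degenerating representation.}\\
        Let $\lambda$ be the eigenvalue of $\sigma(w)$ of degree $L$, and choose $\mu\in\Omega$ with $\mu^d=\lambda$. Put $\tau_*(g)=\mu^{-h(g)}\sigma(g)$. Then $\tau_*(w)$ has eigenvalues $1$ and $\lambda^{-2}\neq1$.
    \end{itemize}
\end{constr}

The markings of $\tau_*$ are eigenvectors and eigencovectors of $\sigma(w)$ for $\lambda$. So Lemma \ref{lem:schottky} gives
\begin{equation}\label{eqn:degrees}
    \deg\left(\tau_*(w_i)^{-1}v_{\tau_*}\right)=\deg v_{\tau_*}+\delta(i)\quad\text{and}\quad
    \deg\left(u_{\tau_*}\tau_*(w_i)\right)=\deg u_{\tau_*}-\delta(i).
\end{equation}
The same holds for $w'$, because $\lambda$ is also the eigenvalue of degree $L$ of $\sigma(w')$.

\begin{prop}\label{prop:leading}
    Let $I\subset I_a$ and $I'\subset I'_a$ be nonempty sets such that $\delta$ is injective on $I$ and $\delta'$ is injective on $I'$. If $\kappa_{a,I}(\rho_*,\tau_*)$ and $\kappa'_{a,I'}(\rho_*,\tau_*)$ are linearly dependent over $\Omega$, then $w$ and $w'$ are conjugate in $F$.
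\end{prop}
\begin{proof}
    Write $u$ and $u'$ for the complex covectors that mark $\rho_*$ for $w$ and $w'$. By \eqref{eqn:degrees}, the terms of $\kappa_{a,I}(\rho_*,\tau_*)$ have distinct degrees. So the sum is nonzero, and its leading coefficient has the form
    \begin{equation*}
        u\,\rho_*(w_i)\otimes y,
    \end{equation*}
    where $i$ maximises $\delta$ on $I$ and $y\in\CC^2$ is nonzero. In the same way, $\kappa'_{a,I'}(\rho_*,\tau_*)$ has leading coefficient $u'\rho_*(w'_j)\otimes y'$ for some $j$ and some $y'\neq0$.

    The two sums are proportional over $\Omega$, so their leading coefficients are proportional over $\CC$. Hence $u\,\rho_*(w_i)$ and $u'\rho_*(w'_j)$ span the same line of covectors. This line is preserved by the images under $\sigma_0$ of both
    \begin{equation*}
        g=w_i^{-1}ww_i\quad\text{and}\quad g'=(w'_j)^{-1}w'w'_j.
    \end{equation*}
    As $\sigma_0$ is faithful, $g$ and $g'$ generate a solvable subgroup of $F$, and such a subgroup is cyclic. So $g$ and $g'$ are powers of a common element. Since $[g]=[g']\neq0$, the two exponents agree, and $g=g'$.
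\end{proof}

\subsection{Dimension four}
\begin{thm}\label{thm:primitive}
    Let $w\in F\setminus F'$. Suppose that its cyclically reduced length $L$ is coprime to the greatest common divisor $d$ of its exponent sums, as is the case whenever $[w]$ is primitive. Then for $n\geq4$, every element of $F$ that is $n$-isospectral to $w$ is conjugate to $w$.
\end{thm}
\begin{proof}
    Let $w'$ be $4$-isospectral to $w$. We may assume that both are cyclically reduced. If $\delta(i)=\delta(j)$, then $L$ divides $d(i-j)$, and so $L$ divides $i-j$. Hence $\delta$ is injective on $\{0,\dots,L-1\}$, and likewise $\delta'$.

    Choose a generator $a$ with nonzero exponent sum, so that $I_a$ and $I'_a$ are nonempty. By \eqref{eqn:kappa} and \eqref{eqn:degrees}, each of $\kappa_a(\rho_*,\tau_*)$ and $\kappa_a(\tau_*,\rho_*)$ is a nonempty sum of nonzero terms of distinct degrees. So $\rho_*$ and $\tau_*$ are linked. Their total dimension is $4$, so Corollary \ref{cor:scalars}, over $K=\Omega$, shows that $\kappa'_a(\rho_*,\tau_*)$ is a multiple of $\kappa_a(\rho_*,\tau_*)$. Now apply Proposition \ref{prop:leading} with $I=I_a$ and $I'=I'_a$.
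\end{proof}

By Remark \ref{rem:traces}, this can be stated in terms of traces.

\begin{cor}
    Let $w\in F$ have primitive homology class. Then its conjugacy class is determined by the traces of $w$ and $w^2$ on $\SL_4(\CC)$, and also by the trace of $w$ alone on $\SL_6(\CC)$.
\end{cor}

\subsection{Dimension five}
When $\gcd(d,L)>1$, the function $\delta$ need not be injective. It is still injective on the set of positions lying over any one edge of the lattice path. An additional one-dimensional block lets us split $\kappa$ according to these edges.

\begin{lem}\label{lem:irreducible}
    Suppose that $[w]\neq0$ and that $w$ is not a proper power in $F/F''$. Then $\Gamma=\Ah$ and $H=H_1$.
\end{lem}
\begin{proof}
    If $\Gamma\neq\Ah$, then, as $\Gamma$ is closed and of finite index, there is a nonzero torsion element $m\in A$ on which every character in $\Gamma$ is trivial. Since $z_w$ vanishes outside $\Gamma$, we get $q^mz_w=z_w$. This contradicts Claim \ref{itm:power} of Lemma \ref{lem:chains}.

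    By Lemma \ref{lem:stable}, it remains to show that $\Ah$ permutes the components of $H$ transitively. Let $t$ be the function $\rho\mapsto\tr\rho(w)$ on $\SL_2(\CC)^r$, which is nonconstant by Lemma \ref{lem:schottky}. This variety is normal, and its invertible regular functions are constant. If $t^2-4$ were the square of a rational function $s$, then $s$ would be regular, and $(t-s)(t+s)=4$ would make $t$ constant. So the double cover
    \begin{equation*}
        Y=\{(\rho,\theta)\in\SL_2(\CC)^r\times\CC^\times\;|\;\theta^2-t(\rho)\theta+1=0\}
    \end{equation*}
    is irreducible. Let $\widetilde{Y}$ be the variety of triples $(\rho,\theta,\chi)$, where $(\rho,\theta)\in Y$ and $\chi$ is a character with $\chi(w)\theta=1$. Since $[w]\neq0$, this is an $\Ah$-torsor over $Y$, so $\Ah$ permutes its irreducible components transitively. The map $(\rho,\theta,\chi)\mapsto\chi\rho$ is an $\Ah$-equivariant surjection $\widetilde{Y}\to H$, and the claim follows.
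\end{proof}

\begin{thm}\label{thm:five}
    Let $w\in F\setminus F'$, and suppose that $w$ is not a proper power in $F/F''$. Then for $n\geq5$, every element of $F$ that is $n$-isospectral to $w$ is conjugate to $w$.
\end{thm}
\begin{proof}
    Let $w'$ be $5$-isospectral to $w$, and assume that both are cyclically reduced. By Proposition \ref{prop:translate} we have $z_{w'}=q^mz_w$ for some $m\in A$. For $p\in A$, put
    \begin{equation*}
        I_a(p)=\{i\in I_a\;|\;[w_i]=p\text{ in }A\}\quad\text{and}\quad I'_a(p)=\{j\in I'_a\;|\;[w'_j]=p+m\text{ in }A\}.
    \end{equation*}
    These sets are empty for $p$ outside a finite set $S\subset A$. For $\chi\in\Ah$, formula \eqref{eqn:kappa} gives
    \begin{equation}\label{eqn:fourier}
    \begin{aligned}
        \kappa_a(\rho,\chi^{-1}\tau)&=\sum_{p\in S}\chi(p)\,\kappa_{a,I_a(p)}(\rho,\tau),\\
        \kappa'_a(\rho,\chi^{-1}\tau)&=\chi(m)\sum_{p\in S}\chi(p)\,\kappa'_{a,I'_a(p)}(\rho,\tau).
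    \end{aligned}
    \end{equation}
    The functions $\chi\mapsto\chi(p)$ are linearly independent. So we can fix a finite set $C\subset\Ah$ for which the vectors $(\chi(p))_{p\in S}$, with $\chi\in C$, span $\CC^S$.

    By Lemma \ref{lem:irreducible}, each $\chi\in C$ is a product of elements of $U$. Fix one such expression for each $\chi$. Let $\rho,\tau\in H$ be admissible, with $\rho$ linked to $1$, and with $\tau$ linked to $1$ and to all partial products in these expressions. By Proposition \ref{prop:linked} and Lemma \ref{lem:irreducible}, such pairs $(\rho,\tau)$ are dense in $H\times H$.

    Let $\chi\in C$. Applying \eqref{eqn:coboundary} to consecutive partial products gives
    \begin{equation*}
        c(1,\chi^{-1}\tau)=c(\chi,\tau)=\chi(m)\,c(1,\tau).
    \end{equation*}
    The triple $(1,\rho,\chi^{-1}\tau)$ has total dimension $5$, so Corollary \ref{cor:scalars} yields
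    \begin{equation*}
        \kappa'(\rho,\chi^{-1}\tau)=\chi(m)\,\frac{c(1,\tau)}{c(1,\rho)}\,\kappa(\rho,\chi^{-1}\tau).
    \end{equation*}
    Comparing with \eqref{eqn:fourier} and using the choice of $C$, we obtain
    \begin{equation*}
        \kappa'_{a,I'_a(p)}(\rho,\tau)=\frac{c(1,\tau)}{c(1,\rho)}\,\kappa_{a,I_a(p)}(\rho,\tau)\quad\text{for all $a$ and $p$.}
    \end{equation*}

    In particular, these two tensors are linearly dependent. Locally on the admissible locus of $H$ the markings can be chosen to be regular functions, and linear dependence is then the vanishing of certain $2\times2$ minors. These minors vanish on a dense set of admissible pairs, and so they vanish identically. The two tensors are therefore linearly dependent for every admissible pair over every extension field of $\CC$, and in particular for $(\rho_*,\tau_*)$.

    Choose $a$ and $p$ such that $q^p$ has nonzero coefficient in the $a$'th component of $z_w$. Then $I_a(p)$ and $I'_a(p)$ are both nonempty. If $i\neq j$ lie in $I_a(p)$, then $[w_i]-[w_j]=k[w]$ for an integer $k$, and so
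    \begin{equation*}
        \delta(i)-\delta(j)=kL-(i-j)\neq0.
    \end{equation*}
    Thus $\delta$ is injective on $I_a(p)$, and likewise $\delta'$ is injective on $I'_a(p)$. Proposition \ref{prop:leading} completes the proof.
\end{proof}

\section{The remaining cases}\label{sec:remaining}
We have not proved Theorem \ref{thm:positive} or Theorem \ref{thm:primitive} for $n=3$. In the first, the fourth dimension is used only to establish \eqref{eqn:relations}. The next example shows why products of three characters cannot take its place.

\begin{expl}
    Let $w=(ab)^2(ba)^2$. The group $\Ah$ has four components, distinguished by the fourth root of unity $\zeta=\chi(ab)$, and
    \begin{equation*}
        z_w(\chi)=(1+\zeta)\left(1+\zeta^2\chi(b),\;\chi(a)+\zeta^2\right).
    \end{equation*}
    This vanishes on the component $\zeta=-1$. Multiply $z_w$ by an arbitrary $\gamma\in\CC^\times$ on the component $\zeta=\sqrt{-1}$, and by $\gamma^{-1}$ on the component $\zeta=-\sqrt{-1}$. All cyclic products involving two or three characters are unchanged, but the new function is a translate of $z_w$ only if $\gamma^4=1$. The representation supplied by Proposition \ref{prop:linked} removes this freedom, because it can also be linked to characters with $\zeta=-1$.
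\end{expl}

For $w\in F'$ we obtain only Theorem \ref{thm:metabelian}. Every character is then trivial on $w$, so a representation cannot be made admissible by twisting, and Construction \ref{constr:test} is unavailable. Finally, our theorems use the whole characteristic polynomial. We do not know whether the trace of $w$ alone, without that of $w^2$, suffices in dimension four.

\begin{thebibliography}{HKV18}

\bibitem[BL24]{bochi}
J.~Bochi and P.~Laskawiec.
\newblock Spectrum maximizing products are not generically unique.
\newblock {\em SIAM J. Matrix Anal. Appl.}, 45, 2024. arXiv:2301.12574.

\bibitem[DK26]{das}
D.~Das and A.~Kabiraj.
\newblock Non-injectivity of the trace map for character varieties.
\newblock arXiv:2605.18649, 2026.

\bibitem[Fox53]{fox}
R.~H. Fox.
\newblock Free differential calculus. I. Derivation in the free group ring.
\newblock {\em Ann. of Math.}, 57:547--560, 1953.

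\bibitem[GM95]{grunbaum}
F.~A. Gr\"unbaum and C.~C. Moore.
\newblock The use of higher-order invariants in the determination of generalized Patterson cyclotomic sets.
\newblock {\em Acta Cryst. Sect. A}, 51:310--323, 1995.

\bibitem[HKV18]{hkv}
J.~W. Helton, I.~Klep, and J.~Vol\v{c}i\v{c}.
\newblock Geometry of free loci and factorization of noncommutative polynomials.
\newblock {\em Adv. Math.}, 331:589--626, 2018.

\bibitem[HL84]{hartfiel}
D.~J. Hartfiel and R.~Loewy.
\newblock On matrices having equal corresponding principal minors.
\newblock {\em Linear Algebra Appl.}, 58:147--167, 1984.

\bibitem[Hor72]{horowitz}
R.~D. Horowitz.
\newblock Characters of free groups represented in the two-dimensional special linear group.
\newblock {\em Comm. Pure Appl. Math.}, 25:635--649, 1972.

\bibitem[Kap26]{kapovich}
I.~Kapovich.
\newblock On quantitative aspects of trace polynomials.
\newblock arXiv:2605.25265, 2026.

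\bibitem[LLM17]{llm}
S.~Lawton, L.~Louder, and D.~B. McReynolds.
\newblock Decision problems, complexity, traces, and representations.
\newblock {\em Groups Geom. Dyn.}, 11:165--188, 2017. arXiv:1312.1261.

\bibitem[Mag39]{magnus}
W.~Magnus.
\newblock On a theorem of Marshall Hall.
\newblock {\em Ann. of Math.}, 40:764--768, 1939.

\bibitem[Mat66]{matthews}
J.~Matthews.
\newblock The conjugacy problem in wreath products and free metabelian groups.
\newblock {\em Trans. Amer. Math. Soc.}, 121:329--339, 1966.

\end{thebibliography}
\end{document}
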